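\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
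\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{subsection}

\begin{document}
\title{Complex Multiplication in Partial Weight One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field of degree $d\ge 3$, and fix a level.
When $d\geq 4$ and $F$ has Galois group $S_d$, we prove that if a single
weight $(i,2,2,1,\dots,1)$ carries only Hilbert modular forms with complex
multiplication, then so do almost all of the weights $(k,1,\dots,1)$ with
$k\equiv i\pmod 2$. The proof applies partial $\Theta$-operators in two
different characteristics, which are linked by a height bound and a problem
of Goldbach type. We deduce, for any $F$ whose Galois group is not perfect,
that the conjectured abundance of ordinary primes forces all forms of weight
$(k,1,\dots,1)$ to have complex multiplication, for almost all $k$.
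\end{abstract}
\maketitle

\section{Introduction}
Hilbert modular forms of parallel weight one are now well understood from
the Galois side. Gee and Kassaei \cite{GK} proved a companion forms theorem
for them, and the case of Artin's conjecture which motivated that work is a
theorem of Pilloni and Stroh \cite{PS}. In \cite{GK} it is suggested that the
$\Theta$-operators of \cite{AG} should also give access to \emph{partial}
weight one, and for mod $p$ forms this direction has been developed by
Diamond and Sasaki \cite{DS}.

In characteristic zero there is a more basic question: which forms of partial
weight one exist? The trace formula does not count them. Hecke characters of
CM extensions provide examples in every weight, and it was a long-standing
problem whether there are any others, until Moy and Specter \cite{MS} found
one by computation. One expects such forms to be rare, just as most classical
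forms of weight one are expected to be dihedral. The latter expectation is
still open (cf.\ \cite{Duke}, \cite{MV}).

In this paper we fix the level and let one of the weights grow. Let $F$ be a
totally real field of degree $d\ge3$, let $G$ be the Galois group over $\Q$
of its Galois closure, and fix $N\ge4$. Write $n(\kappa)$ for the dimension
of the space of Hilbert modular forms of weight $\kappa$ and level
$\Gamma(N)$, modulo the subspace of CM forms.

\begin{ithm}\label{A}
Suppose that $G=S_d$. Fix integers $i\ge2$ and $k_4,\dots,k_d\ge1$. Then
\[n(k,1,1,k_4,\dots,k_d)\le n(i,2,2,k_4,\dots,k_d)\]
for almost all $k\equiv i\pmod 2$.
\end{ithm}

(See Theorem \ref{main}.) If $d\ge4$ and $k_4=1$, the weight on the right is
again a partial weight one, and we are free to choose $i$. Thus the absence
of non-CM forms in one space implies their absence in almost every weight of
an infinite family.

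The method also shows that a non-CM form of weight $(k,1,\dots,1)$ leads to a
\emph{non-ordinary} non-CM form of bounded weight. It is expected that a
non-CM eigenform is ordinary at a set of primes of density one (Conjecture
\ref{ord}); in parallel weight two this is a version of Serre's conjecture on
ordinary reduction. In Section \ref{sec:ord} we prove the following.

\begin{ithm}\label{B}
Suppose that $G$ is not perfect, and assume Conjecture \ref{ord} for $F$.
Then for almost all $k$, every Hilbert modular form of weight $(k,1,\dots,1)$
and level $\Gamma(N)$ is CM.

If $G=S_d$ with $d\ge4$, then for odd $k$ the conjecture may be replaced by
the existence of \emph{one} sufficiently large prime, not totally split in
$F$, which is ordinary for a certain finite set of non-CM eigenforms of
weight $(2,2,2,2,1,\dots,1)$.
\end{ithm}

(See Theorems \ref{ordimplies} and \ref{oneprime}.) Every cubic or quartic
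field, and every field with solvable Galois closure, satisfies the first
condition on $G$. We stress that Theorem \ref{A} is unconditional, but that
we have not been able to remove the hypothesis on ordinary primes from
Theorem \ref{B}. Nor do we prove that the exceptional set of $k$ is finite,
or treat real quadratic fields.

We now describe the argument. If $p\ge k$ is a prime whose Frobenius carries
the first embedding of $F$ to the second, then a power of a
$\Theta$-operator, followed by division by a partial Hasse invariant, takes
the weight $(k,1,\dots)$ to $(p+2-k,2,\dots)$. This is an analogue of the
classical $\Theta$-cycles (cf.\ \cite{Edix}); the division is supplied by a
theorem of Diamond and Kassaei \cite{DK}, and related shifts of weight are
studied in \cite{DS}. In Section \ref{sec:theta} we show that this map is
injective \emph{modulo CM forms}.

A prime $p$ need not exist at bounded distance from $k$, so we have to lift
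to characteristic zero and repeat the process with a second prime $q$. As in
\cite{Khare} and \cite[\S4]{GK}, lifting is possible away from finitely many
primes in each weight. We need to count these primes, and in Section
\ref{sec:lift} we obtain a polynomial bound whose exponent does not depend on
$d$. The exponent is small enough to be combined with known results on primes
in short intervals, and in Section \ref{sec:primes} we solve the equation
$k=p-q+i$ in suitable primes for almost all $k$.

\subsection{Notation}
Let $\tau_1,\dots,\tau_d$ be the embeddings of $F$ in $\Qbar\subset\C$; they
are permuted transitively by $G$. A weight is a tuple of integers
$\kappa=\sum k_\tau e_\tau$, with no condition on parity, and we shorten a
subscript $\tau_r$ to $r$. Apart from some auxiliary weights in Section
\ref{sec:theta}, our weights have $k_1\ge2$, and $1\le k_r\le B$ for $r\ge2$,
where $B\ge 2$ is fixed. Implied constants, and the meaning of ``large'', may
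depend on $F$, $N$, $B$ and on any other data that have been fixed. ``Almost
all'' means all outside a subset of relative natural density zero.

We write $M_\kappa(N)$ for the space of holomorphic forms of weight $\kappa$
for $\Gamma(N)\subset\SL_2(\cO_F)$, and we identify a form with its
$q$-expansion $\sum a_\xi q^\xi$ at infinity. If $p$ is unramified in $F$ and
$\p\mid p$ is a prime of $\Qbar$, we say that $\p$ \emph{moves $\tau_1$ to
$\tau$} if $\tau\ne\tau_1$ and $\tau_1(x)^p\equiv\tau(x)\pmod\p$ for all
$x\in\cO_F$. We say the same of $p$ if it holds for some $\p\mid p$, that is,
if the Frobenius class of $p$ in $G$ has an element taking $\tau_1$ to
$\tau$.

\section{Theta operators and CM forms}\label{sec:theta}
\subsection{}
We start by recalling some facts about CM forms. By Chevalley's theorem
\cite{Chev} there is a multiple $N_1$ of $N$ such that each unit of $\cO_F$
congruent to $1$ mod $N_1$ is the square of a totally positive unit congruent
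to $1$ mod $N$. Let $\cA_\kappa$ be the space of holomorphic automorphic
forms of weight $\kappa$ on $\GL_2(\A_F)$ which are invariant under the
principal congruence subgroup $U$ of level $N_1$, and under the identity
component of the archimedean centre. It is a direct sum of spaces of
classical forms, one for each connected component. By the choice of $N_1$,
the summand for the identity component contains $M_\kappa(N)$.

A classical form is \emph{CM} if it is a linear combination of components of
vectors in automorphic representations induced from Hecke characters of
totally imaginary quadratic extensions $K/F$. The space of CM forms of all
levels is stable under $\SL_2(F)$. Let $C_\kappa\subset M_\kappa(N)$ be the
subspace of CM forms, so that $n(\kappa)=\dim M_\kappa(N)/C_\kappa$.

Given $K$, a totally positive $a\in F$, a periodic function
$\phi:\cO_K\to\Z$, and an extension $s_\tau:K\to\C$ of each $\tau$, the theta
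series
\begin{equation}\label{theta}
\sum_{\alpha\in\cO_K}\phi(\alpha)\prod_\tau s_\tau(\alpha)^{k_\tau-1}\,
q^{a\alpha\bar\alpha}
\end{equation}
is a CM form of weight $\kappa$, whose level depends only on $(K,a,\phi)$
(cf.\ \cite[\S\S1, 12]{JL}).

Conversely, if the representation induced from a character $\psi$ of $K$
contributes to $\cA_\kappa$, then its conductor divides $N_1^2$. This bounds
the discriminant of $K$ and the conductor of $\psi$, independently of
$\kappa$. By the theory of newforms, the Fourier coefficients of its
$U$-fixed vectors are linear combinations of sums of values of $\psi$ over
ideals of given norm, subject to congruence conditions of bounded modulus.
Splitting these sums into ideal classes gives series \eqref{theta} in which
$a$ and the period of $\phi$ lie in finite sets.

We may therefore fix a finite set $\cF$ of triples $(K,a,\phi)$ and a
multiple $N'$ of $N_1$, both independent of $\kappa$, such that
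\[C_\kappa\subset T_\kappa\subset M_\kappa(N'),\]
where $T_\kappa$ is the span of the series \eqref{theta} for
$(K,a,\phi)\in\cF$ and all choices of the $s_\tau$. We call these series the
\emph{basic series} of weight $\kappa$. Note that
$C_\kappa=T_\kappa\cap M_\kappa(N)$ has a basis with algebraic coefficients,
and that averaging over $\Gamma(N)/\Gamma(N')$ takes CM forms of level $N'$
into $C_\kappa$.

From now on $p$ is a large prime. In particular $p>dB+2$, and $p$ is prime to
$N'$, to $\#\SL_2(\cO_F/N')$, and to the elements $a$ and the discriminants
of the fields $K$ occurring in $\cF$. Fix $\p\mid p$, and let $R\subset\Qbar$
be its valuation ring. Let $X$ be the geometrically connected component of
the Hilbert modular scheme of full level $N$ which corresponds to
$\Gamma(N)$. It carries line bundles $\omega_\tau$, and we put
$\omega^\kappa=\bigotimes\omega_\tau^{k_\tau}$ and
$\omega=\bigotimes\omega_\tau$. The bundle $\omega$ is ample.

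By the $q$-expansion principle \cite{Rap}, the sections of $\omega^\kappa$
over $R$ are the forms with coefficients in $R$, and the space
$M_\kappa(N,\Fpbar)$ of sections over $\Fpbar$ is a space of $q$-series. Let
\[\Cbar_\kappa\subset\Mbar_\kappa\subset M_\kappa(N,\Fpbar)\]
be the reductions of the forms with coefficients in $R$ in $C_\kappa$ and in
$M_\kappa(N)$. Then $n(\kappa)=\dim\Mbar_\kappa/\Cbar_\kappa$. Averaging over
$\Gamma(N)/\Gamma(N')$ preserves integrality and commutes with reduction.

Let $\sigma$ be the Frobenius at $\p$, and let $\theta_\tau$ be the operator
$\sum a_\xi q^\xi\mapsto\sum\tau(\xi)a_\xi q^\xi$, so that
$\theta_\tau^p=\theta_{\sigma\tau}$ mod $\p$. The partial Hasse invariant at
$\tau$ has weight $h_\tau=pe_{\sigma^{-1}\tau}-e_\tau$, and its $q$-expansion
is a nonzero constant. We will use the following results, which hold for all
$\kappa\in\Z^d$, and for $N'$ as well as $N$.
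\begin{enumerate}
\item[(H1)] If $pk_\tau<k_{\sigma^{-1}\tau}$, then
$M_\kappa(N,\Fpbar)=M_{\kappa-h_\tau}(N,\Fpbar)$ \cite[Theorem 1.1]{DK}.
\item[(H2)] If $M_\kappa(N,\Fpbar)\neq0$, there are integers $m_\tau\ge0$
such that $w=\kappa-\sum m_\tau h_\tau$ satisfies
$pw_\tau\ge w_{\sigma^{-1}\tau}\ge0$ for all $\tau$
\cite[Corollary 1.2]{DK}.
\item[(H3)] If $f\in M_\kappa(N,\Fpbar)$, if $p\nmid k_\tau$, and if
$\theta_\tau f\in M_{\kappa+2e_\tau}(N,\Fpbar)$, then
$f\in M_{\kappa-h_\tau}(N,\Fpbar)$ (\cite[\S15]{AG}; see also
\cite[Theorem 8.2.2]{DS}).
\end{enumerate}

For the rest of this section we suppose that
\begin{equation}\label{setup}
\text{$\p$ moves $\tau_1$ to $\tau$,}\qquad k_\tau=1,\qquad
2\le k:=k_1\le p.
\end{equation}
Put $j=p+2-k$, and let $\kappa'$ be obtained from $\kappa$ by replacing the
entries $(k,1)$ at $(\tau_1,\tau)$ with $(j,2)$. Note that
$h_\tau=pe_1-e_\tau$.

\begin{lemma}\label{bol}
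We have $\theta_1^{j-1}\Mbar_\kappa\subset M_{\kappa'}(N,\Fpbar)$.
\end{lemma}
\begin{proof}
Put $m=j-1$, so that $k+m-1=p$ and $m<p$. Choose $l\equiv1\pmod p$ so large
that $\omega^l$ is generated by its sections over $R$. If $g$ is such a
section and $f\in M_\kappa(N)$ has coefficients in $R$, then the
Rankin--Cohen bracket \cite{Cohen} in the first variable,
\[\sum_{r=0}^m(-1)^r\binom{k+m-1}{m-r}\binom{l+m-1}{r}\,
\theta_1^rf\cdot\theta_1^{m-r}g,\]
is a section of $\omega^{\kappa+2me_1}\otimes\omega^l$ over $R$. Modulo $\p$
only the term $r=m$ survives, and it equals
$\pm\bar g\,\theta_1^m\bar f$. Since the sections $\bar g$ have no common
zero, $\theta_1^m\bar f$ is a mod $p$ form of weight $\kappa+2me_1$. This
weight has entries $(p+j,1)$ at $(\tau_1,\tau)$, so the result follows from
(H1).
\end{proof}

\begin{lemma}\label{sep}
Let $f\in M_\kappa(N',\Fpbar)$, and put $g=\theta_1^{j-1}f$. If
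$\theta_1^{k-1}g$ lies in $M_{\kappa+2e_\tau}(N',\Fpbar)$, then $f=0$.
\end{lemma}
\begin{proof}
We have $\theta_1^{k-1}g=\theta_1^pf=\theta_\tau f$, so by (H3) the form $f$
has weight $w=\kappa-h_\tau$. Now $w_1=k-p\le0$, the other entries of $w$ are
positive, and the sum of the entries is less than $p-1$. Suppose that
$f\neq0$. The weight of each partial Hasse invariant has sum $p-1$, so when
we apply (H2) to $w$, all of the integers which occur must be zero. Hence
$pw_1\ge w_{\sigma^{-1}\tau_1}$. This is false, because
$\sigma^{-1}\tau_1\neq\tau_1$.
\end{proof}

We say that a large prime $p$ is \emph{good} for a weight $\lambda$ if the
following hold for every $\p\mid p$:
\begin{enumerate}
\item[(G1)] $\Mbar_\lambda=M_\lambda(N,\Fpbar)$;
\item[(G2)] each element of $T_\lambda$ with coefficients in $R$ is an
$R$-linear combination of basic series.
\end{enumerate}

\begin{prop}\label{compare}
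Assume \eqref{setup}, and that $p$ is good for $\kappa'$. Then
$\theta_1^{j-1}$ maps $\Mbar_\kappa$ to $\Mbar_{\kappa'}$, and the preimage
of $\Cbar_{\kappa'}$ is contained in $\Cbar_\kappa$. In particular,
$n(\kappa)\le n(\kappa')$.
\end{prop}
\begin{proof}
The first assertion follows from Lemma \ref{bol} and (G1).

Let $\vartheta$ be the reduction of a basic series of weight $\kappa'$. The
part of its monomial belonging to $\tau_1$ and $\tau$ is $s_1^{j-1}s_\tau$,
and $\theta_1$ multiplies the monomial by $\tau_1(a)s_1\bar s_1$. Modulo $\p$
we have either $s_\tau=s_1^p$ or $s_\tau=\bar s_1^p$. In the first case
\[(s_1\bar s_1)^{k-1}s_1^{j-1}s_\tau=\bar s_1^{k-1}s_\tau^2,\]
so that $\theta_1^{k-1}\vartheta\in M_{\kappa+2e_\tau}(N',\Fpbar)$. In the
second case
\[s_1^{j-1}s_\tau=(s_1\bar s_1)^{j-1}\bar s_1^{k-1},\]
so that $\vartheta$ is a multiple of $\theta_1^{j-1}$ applied to the
reduction of a basic series of weight $\kappa$.

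Now let $f\in\Mbar_\kappa$ satisfy $\theta_1^{j-1}f\in\Cbar_{\kappa'}$. By
(G2) we can write
\[\theta_1^{j-1}f=g+\theta_1^{j-1}\bar t,\]
where $g$ is a combination of series of the first kind, and $t\in T_\kappa$
has coefficients in $R$. Lemma \ref{sep}, applied to $f-\bar t$, gives
$f=\bar t$. Averaging over $\Gamma(N)/\Gamma(N')$, we find that
$f\in\Cbar_\kappa$.
\end{proof}

\section{Lifting to characteristic zero}\label{sec:lift}
\subsection{}
The purpose of this section is to prove the following bound.

\begin{prop}\label{good}
There is a constant $c$ such that, for any weight $\kappa$ with $k_1=j$, the
number of primes $p>cj$ which are not good for $\kappa$ is $O(j^4)$.
\end{prop}

We first treat line bundles on a threefold, and then reduce to that case.
Below, $\cO$ denotes the ring of integers of a number field with finitely
many primes inverted. We enlarge it when necessary, independently of $j$.

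\begin{lemma}\label{height}
Let $Y/\cO$ be smooth and projective, with geometrically connected fibres of
dimension three, and let $\cL$, $\cM$ be line bundles on $Y$. The number of
primes of $\cO$ at which $h^0(\cL^j\otimes\cM)$ exceeds its value on the
generic fibre is $O(j^4)$.
\end{lemma}
\begin{proof}
For each $j$ this number is finite, so we may assume that $j$ is large. We
may also assume that $Y$ has a section $y$, along which we have local
coordinates and trivialisations of the bundles that we use. Choose a very
ample $\cH$ such that $\cB=\cL\otimes\cH$ is very ample, and sections
$s_1,\dots,s_m$ generating $\cH$. On every fibre, $H^0(\cL^j\otimes\cM)$ is
the kernel of
\[\delta:H^0(\cB^j\otimes\cM)^{m}\to H^0(\cB^j\otimes\cH^j\otimes\cM)^{m^2},
\qquad (u_a)\mapsto(s_b^ju_a-s_a^ju_b).\]
The module $H^0(Y,\cB^j\otimes\cM)$ is projective of rank $O(j^3)$, and its
formation commutes with base change. It is spanned by products of $O(j)$
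sections taken from a fixed finite set, because
$\bigoplus_jH^0(Y,\cB^j\otimes\cM)$ is a finite module over a finitely
generated ring.

In characteristic zero, a nonzero section of $\cB^j\otimes\cH^j\otimes\cM$
vanishes to order $O(j)$ at $y$, by B\'ezout's theorem. The generic rank $r$
of $\delta$ is therefore the rank of the matrix of Taylor coefficients at
$y$, up to order $O(j)$, of the images of our spanning set. The sections in
the fixed finite set have algebraic Taylor series with coefficients in $\cO$.
These series converge near $y$ at the infinite places and at the inverted
primes. By Cauchy's estimates, the entries of the matrix become algebraic
integers with all conjugates of size $e^{O(j)}$, after we multiply by an
integer of size $e^{O(j)}$.

Since $r=O(j^3)$, a nonzero $r\times r$ minor has norm $e^{O(j^4)}$. The rank
of $\delta$ can only drop at the $O(j^4)$ primes which divide this minor.
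\end{proof}

\begin{lemma}\label{threefold}
There are a scheme $Y$ as in Lemma \ref{height}, carrying line bundles
$\omega_\tau$, and a constant $c$, such that for all $\kappa$ with $k_1=j$
and all $p>cj$ we have
\[h^0(Y_\C,\omega^\kappa)\le\dim M_\kappa(N),\qquad
\dim M_\kappa(N,\Fpbar)\le h^0(Y_{\Fpbar},\omega^\kappa).\]
\end{lemma}
\begin{proof}
If $d=3$ we take a smooth projective toroidal compactification of $X$, and
use the Koecher principle \cite{Rap}.

Suppose that $d\ge4$. Let $Y_0$ be the minimal compactification of $X$
\cite{Chai}, and choose $b>B$ such that $\omega^b$ extends to a very ample
bundle on it. Take general successive hyperplane sections
$Y_0\supset Y_1\supset\dots\supset Y_{d-2}$. We may assume that for $r\ge1$
the scheme $Y_r$ misses the cusps, and is smooth over $\cO$ with
geometrically connected fibres. Put $Y=Y_{d-3}$ and $S=Y_{d-2}$.

Let $\eta_\tau$ be the Chern form of $\omega_\tau$ for the Petersson metric.
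It is semipositive of rank one, and $\eta=\sum\eta_\tau$ is a K\"ahler form.
As the hyperplanes are general, $\eta_1$ does not vanish identically on $S$.
So on $S$ we have
\begin{equation}\label{numbers}
\omega_1\cdot\omega_1=0,\qquad\omega_\tau\cdot\omega_1\ge0,\qquad
\omega\cdot\omega_1\ge1.
\end{equation}

We first work over $\C$. We claim that if $1\le r\le d-3$ and $m\ge1$, then
\begin{equation}\label{vanish}
H^1(Y_r,\omega^\kappa\otimes\omega^{-bm})=0.
\end{equation}
Put $e=\dim Y_r\geq 3$. The curvature of
$E=\omega^{bm}\otimes\omega^{-\kappa}$ is at least $\eta-j\eta_1$. With
respect to the K\"ahler form $\eta+2j\eta_1$, the latter form has $e-1$
eigenvalues equal to $1$. Its remaining eigenvalue is $(1-jt)/(1+2jt)$ for
some $t\ge0$, and so exceeds $-1/2$. Thus the sum of the $e-1$ smallest
eigenvalues of the curvature of $E$ is positive. The Bochner--Kodaira
inequality \cite[Ch.~VII]{Dem} gives $H^{e-1}(Y_r,K_{Y_r}\otimes E)=0$, and
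\eqref{vanish} follows by Serre duality.

By \eqref{vanish}, restriction of sections of $\omega^\kappa$ from $Y_r$ to
$Y_{r+1}$ is surjective for $1\le r\le d-4$. To deal with $r=0$, let $\cG$ be
the direct image of $\omega^\kappa$ on $Y_0$. It is coherent and has depth at
least two at closed points, so $H^1(Y_0,\cG\otimes\omega^{-bm})=0$ for large
$m$ \cite[Exp.~XII]{SGA2}. By \eqref{vanish} with $r=1$ and descending
induction, this holds for $m=1$. Hence
$M_\kappa(N)\to H^0(Y_\C,\omega^\kappa)$ is surjective.

Now we work over $\Fpbar$. We claim that $\omega_1+\frac2p\omega$ has
nonnegative degree on every complete curve in $X$, provided that $p\ge2d$.
Let $a_\tau$ be the degree of $\omega_\tau$ on the curve, and let
$\mu=\max|a_\tau|$. If the partial Hasse invariant at $\sigma\tau$ does not
vanish identically on the curve, then $pa_\tau\ge a_{\sigma\tau}$. If it
does, then $pa_\tau=-a_{\sigma\tau}$ by \cite[Lemma 4.3]{DK}. In both cases
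$a_\tau\ge-\mu/p$. Therefore some $a_\tau$ equals $\mu$, so that
$\sum a_\tau\ge\mu/2$, and the claim follows.

It remains to see that restriction to $Y$ is injective. If it is not, then
$\omega^\kappa\otimes\omega^{-b}$ has a nonzero section on $Y_r\cap X$ for
some $r\le d-4$. Cutting by general hyperplanes, we obtain a nonzero section
on an irreducible complete surface in $X$ which has the same intersection
numbers as $S$. Its divisor $D$ has class $\sum(k_\tau-b)\omega_\tau$. By
\eqref{numbers} we have $D\cdot\omega_1\le-1$, while $D\cdot\omega=O(j)$. For
$p>cj$ with $c$ large, this contradicts the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{good}]
There are finitely many possibilities for $(k_2,\dots,k_d)$, so Lemmas
\ref{height} and \ref{threefold} show that (G1) fails for $O(j^4)$ primes
$p>cj$.

We turn to (G2). Fix a toroidal compactification in level $N'$, and a
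boundary divisor above the cusp at infinity. Intersecting with an ample class
shows that a nonzero form of weight $\kappa$ vanishes to order $O(j)$ along
this divisor. So a form in $T_\kappa$ is determined by its coefficients
$a_\xi$ with $\tr\xi=O(j)$. The number of basic series is bounded. Their
coefficients in this range are integers of a fixed number field, with
conjugates of size $e^{O(j\log j)}$. The matrix of these coefficients thus
has a nonzero minor of order $\dim T_\kappa$ and of norm $e^{O(j\log j)}$. By
Cramer's rule, (G2) holds if $p$ does not divide this norm.
\end{proof}

\section{Differences of primes}\label{sec:primes}
\subsection{}
We now choose the two primes at which to apply Proposition \ref{compare}. Let
$\widetilde F$ be the Galois closure of $F$. Let $M$ be the least common
multiple of $2$ and the conductor of the maximal abelian subfield of
$\widetilde F$, and put $L=\widetilde F(\zeta_M)$. The maximal abelian
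subfield of $L$ is $\Q(\zeta_M)$. We say that a prime lies in a conjugacy
class of $\Gal(L/\Q)$ if its Frobenius does.

We need two results from analytic number theory. The first is Kane's
approximation of exponential sums over Chebotarev sets \cite{Kane}. Let $C$
be a conjugacy class lying over $b\in(\Z/M)^\times$. For $1\le m\le H$, put
\[w_C(m)=\frac{[L:\Q]}{\#C\,\varphi(M)}\log m\]
if $m$ is a prime in $C$, and $w_C(m)=0$ otherwise. Put
$w^\sharp(m)=\prod_{\ell\le z}(1-1/\ell)^{-1}$ if $m\equiv b\pmod M$ and $m$
has no prime factor $\ell\le z$, and $w^\sharp(m)=0$ otherwise. If $z$ is a
sufficiently large fixed power of $\log H$, then
\begin{equation}\label{kane}
\sup_{\alpha\in\mathbb{R}}\Big|\sum_{m\le H}(w_C(m)-w^\sharp(m))
e^{2\pi i\alpha m}\Big|\ll\frac H{\log H}.
\end{equation}

The second is a Bombieri--Vinogradov theorem for almost all short intervals,
due to Koukoulopoulos \cite[Theorem 1.2]{Kou}. Let $E(y,H;r)$ be the maximum,
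over the reduced classes $a$ mod $r$, of
\[\Big|\sum_{\substack{y<p\le y+H\\ p\equiv a\ (r)}}\log p
-\frac H{\varphi(r)}\Big|.\]
If $H\le x^{1/2}$ and $1\le Q^2\le Hx^{-1/6-\epsilon}$, then for every $A$ we
have
\begin{equation}\label{bv}
\int_x^{2x}\sum_{r\le Q}E(y,H;r)\,dy\ll_{\epsilon,A}\frac{Hx}{(\log x)^A}.
\end{equation}

\begin{lemma}\label{goldbach}
Let $a,b\in(\Z/M)^\times$. Partition the large primes congruent to $a$ mod
$M$ in any way into finitely many sets $P_t$. For each $t$, let $Q_t$ consist
of almost all of the primes in some class $C_t$ lying over $b$. Put
$H=\lfloor x^{1/5}\rfloor$. Then all but $o(x)$ of the integers
$\nu\in[x,2x]$ with $\nu\equiv a-b\pmod M$ have $\gg H/(\log x)^2$
representations
\[\nu=p-q,\qquad q\le H,\qquad (p,q)\in\textstyle\bigcup_tP_t\times Q_t.\]
\end{lemma}
\begin{proof}
Let $u_t(l)=\log l$ for $l\in P_t\cap[x,3x]$, and $u_t(l)=0$ otherwise. Set
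\[r(\nu)=\sum_t\sum_{m\le H}w_{C_t}(m)u_t(\nu+m).\]
The terms with $m\notin Q_t$ contribute $o(xH)$ to $\sum_\nu r(\nu)$, and so
they contribute $o(H)$ to $r(\nu)$ for almost all $\nu$. It therefore
suffices to show that $r(\nu)\gg H$ for almost all $\nu\equiv a-b$.

Define $r^\sharp(\nu)$ in the same way, with $w^\sharp$ in place of each
$w_{C_t}$. By Parseval's identity and \eqref{kane},
\[\sum_\nu|r(\nu)-r^\sharp(\nu)|^2\ll\frac{H^2}{(\log H)^2}\,x\log x
=o(xH^2).\]
So we may replace $r$ by $r^\sharp$, in which the partition no longer
appears. For $\nu\equiv a-b$, the number $r^\sharp(\nu)$ is
$\prod_{\ell\le z}(1-1/\ell)^{-1}$ times the sum of $\log p$ over the primes
$p\in(\nu,\nu+H]$ such that $p\equiv a\pmod M$ and $p-\nu$ has no prime
factor $\ell\le z$. The last condition is automatic for $\ell\mid M\nu$. The
fundamental lemma of the sieve \cite[Ch.~6]{FI}, with level $x^{1/100}$,
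evaluates this sum as
\[(1+o(1))\frac H{\varphi(M)}\prod_{\ell\le z,\ \ell\nmid M\nu}
\Big(1-\frac1{\ell-1}\Big)+O\Big(\sum_{r\le Mx^{1/100}}E(\nu,H;r)\Big).\]
Since $M$ is even, the main term is $\gg H\prod_{\ell\le z}(1-1/\ell)$. Since
$\frac1{50}<\frac15-\frac16$, the estimate \eqref{bv} shows that the error
term is $O(H/\log x)$ for almost all $\nu$. The lemma follows.
\end{proof}

Fix $k_2,\dots,k_d$, and write $\kappa(k)=(k,k_2,\dots,k_d)$. If $\tau$ and
$\tau'$ are distinct embeddings, other than $\tau_1$, at which the entry is
$1$, put
\[\kappa(j;\tau)=\kappa(j)+e_\tau,\qquad
\kappa(i;\tau,\tau')=\kappa(i)+e_\tau+e_{\tau'}.\]

\begin{prop}\label{twostep}
Fix $a,b\in(\Z/M)^\times$ and integers $i\ge2$, $D\ge0$. Let $\Sigma$ be a
set of embeddings $\tau\ne\tau_1$ with $k_\tau=1$, such that every large
prime $p\equiv a\pmod M$ moves $\tau_1$ to some $\tau\in\Sigma$. Suppose that
for each $\tau\in\Sigma$ there is a class $C_\tau$ over $b$ such that
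\[n(\kappa(q+2-i;\tau))\le D\]
for almost all primes $q$ in $C_\tau$. Then $n(\kappa(k))\le D$ for almost
all $k\equiv i+a-b\pmod M$.
\end{prop}
\begin{proof}
Assign each large prime $p\equiv a$ to a set $P_\tau$ such that $p$ moves
$\tau_1$ to $\tau$. Let $Q_\tau$ be the set of primes $q\ge i$ in $C_\tau$
for which the displayed inequality holds. We apply Lemma \ref{goldbach} with
$\nu=k-i$.

Call a pair $(p,q)\in P_\tau\times Q_\tau$ with $p\ge x$ and $q\le H$
\emph{bad} if $p$ is not good for $\kappa(q+2-i;\tau)$. For large $x$ we have
$p>cH$, so by Proposition \ref{good} there are $O(H^5)=O(x)$ bad pairs in
total. Each pair represents only one $\nu$. Hence the number of $\nu$ having
$\gg H/(\log x)^2$ bad representations is $O(x(\log x)^2/H)=o(x)$.

It follows that almost every $k\equiv i+a-b$ can be written as $p-q+i$ with a
pair which is not bad. Put $j=q+2-i\geq 2$, so that $k=p+2-j$. Proposition
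\ref{compare} gives $n(\kappa(k))\le n(\kappa(j;\tau))\le D$.
\end{proof}

We can now prove Theorem \ref{A}.

\begin{thm}\label{main}
Suppose that $G=S_d$ with $d\ge3$, and fix $i\ge2$ and $k_4,\dots,k_d\ge1$.
Then $n(k,1,1,k_4,\dots,k_d)\le n(i,2,2,k_4,\dots,k_d)$ for almost all
$k\equiv i\pmod2$.
\end{thm}
\begin{proof}
Let $\chi$ be the quadratic Dirichlet character which corresponds to the sign
character of $G$. We first check that each even class $\nu$ mod $M$ has the
form $a-b$, where $a$ and $b$ are units and $\chi(a)=-1$. For each prime
$\ell\mid M$ there is an $\ell$-adic unit $a$ such that $a-\nu$ is a unit. As
$\chi$ is even and nontrivial, its conductor is divisible by some
$\ell\neq3$. At this $\ell$ the local component of $\chi$ takes both signs on
the admissible $a$, since no unit is excluded if $\ell=2$, and at most one
residue is excluded if $\ell\ge5$. So we can arrange that $\chi(a)=-1$.

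Fix such $a$ and $b$. A prime $p\equiv a$ has nontrivial Frobenius in $S_d$,
so it moves $\tau_1$ to $\tau_2$. Since $A_d$ is transitive, there is a class
$C$ over $b$ whose primes move $\tau_1$ to $\tau_3$. By Proposition
\ref{good}, all but finitely many primes $q$ are good for the fixed weight
$\kappa(i;\tau_2,\tau_3)$. For large $q$ in $C$, Proposition \ref{compare}
therefore gives
\[n(\kappa(q+2-i;\tau_2))\le n(\kappa(i;\tau_2,\tau_3)).\]
We conclude by Proposition \ref{twostep}, with $\Sigma=\{\tau_2\}$.
\end{proof}

\section{Ordinary primes imply complex multiplication}\label{sec:ord}
\subsection{}
In this last section we use the fact that the image of a $\Theta$-operator is
not ordinary. Let $\pi$ be an automorphic representation generated by a
holomorphic Hilbert modular form of weight $\kappa$, with central character
of finite order. At an unramified place $v$, let $\lambda_\pi(v)$ be the sum
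of its Satake parameters. For $v\mid p$ and a prime $\p\mid p$ of $\Qbar$,
put
\[w(v,\p)=\sum_{\tau:\ \tau^{-1}(\p)=v}(k_\tau-1).\]
We say that a prime $p$, unramified for $F$ and $\pi$, is \emph{ordinary} for
$\pi$ if $p^{w(v,\p)/2}\lambda_\pi(v)$ is a $\p$-adic unit whenever
$w(v,\p)>0$. For a classical newform of weight at least two, this says that
$a_p$ is prime to $p$.

\begin{conj}\label{ord}
If $\pi$ is cuspidal and not CM, then almost all primes $p$ are ordinary for
$\pi$.
\end{conj}

This conjecture is open; see \cite{Suh} for a discussion and partial results
in parallel weight two.

\begin{prop}\label{ordstep}
Fix a weight $\kappa'$, with entries $i\ge2$ at $\tau_1$ and $2$ at
$\tau\ne\tau_1$. Let $p$ be a large prime which moves $\tau_1$ to $\tau$, and
which is ordinary for every non-CM cuspidal $\pi$ contributing to
$\cA_{\kappa'}$. Let $\kappa$ be obtained from $\kappa'$ by replacing these
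two entries with $p+2-i$ and $1$. Then $n(\kappa)=0$.
\end{prop}
\begin{proof}
Each $\Phi\in\cA_{\kappa'}$ has adelic Fourier coefficients $c(y,\Phi)$,
indexed by finite ideles $y$ modulo $\det U$ (cf.\ \cite[\S\S1--2]{Shi}). We
normalise them so that the identity component of $\Phi$ has coefficients
\[a_\xi=c(\xi,\Phi)\prod_{r=1}^d\tau_r(\xi)^{(k'_r-1)/2}\qquad(\xi\gg0).\]
If $\Phi$ lies in $\pi$, if $v$ is prime to $N_1$ and to the different, and
if $y_v$ is a unit, then
\[c(y\varpi_v,\Phi)=\lambda_\pi(v)c(y,\Phi),\]
where $\varpi_v$ is a uniformiser at $v$.

Choose a basis $\Phi_1,\dots,\Phi_m$ of $\cA_{\kappa'}$ with algebraic
coefficients, such that each $\Phi_s$ lies in a single representation
$\pi_s$. Choose a set $Y$ of $m$ ideles for which the matrix
$(c(y,\Phi_s))_{y\in Y,\,s}$ is invertible. As $p$ is large, we may assume
that the elements of $Y$ are units above $p$, that this matrix is invertible
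over $R$, and that the identity components of the $\Phi_s$ have coefficients
in $R$. We may also assume that $p$ is good for $\kappa'$. Eisenstein series
can only occur if $\kappa'$ is parallel weight two, and then
$p^{w(v,\p)/2}\lambda_{\pi_s}(v)$ is congruent to a root of unity. So $p$ is
ordinary for every $\pi_s$ which is not CM.

Choose $\p$ moving $\tau_1$ to $\tau$, and put $v=\tau_1^{-1}(\p)$ and
$w=w(v,\p)>0$. Let $f\in\Mbar_\kappa$. By Proposition \ref{compare} we have
$\theta_1^{i-1}f=\bar g$, where $g=\sum a_\xi q^\xi\in M_{\kappa'}(N)$ has
coefficients in $R$. Since $i\ge2$, we have $a_\xi\in\p$ whenever
$\ord_v\xi>0$.

Extend $g$ by zero to $\Phi=\sum x_s\Phi_s\in\cA_{\kappa'}$. For $y\in Y$ we
have $c(y,\Phi)\in R$, and hence all the $x_s$ lie in $R$. The coefficient
$c(y\varpi_v,\Phi)$ is zero unless $y\varpi_v\in\xi\det U$ for some
$\xi\gg0$. Such a $\xi$ has valuation one at $v$, and zero at the other
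places above $p$. Therefore $\prod_r\tau_r(\xi)^{(k'_r-1)/2}$ is $p^{w/2}$
times a unit of $R$. In either case,
\[\sum_sx_s\,p^{w/2}\lambda_{\pi_s}(v)\,c(y,\Phi_s)
=p^{w/2}c(y\varpi_v,\Phi)\in\p\qquad(y\in Y).\]
It follows that $x_sp^{w/2}\lambda_{\pi_s}(v)\in\p$ for all $s$, and so
$x_s\in\p$ whenever $\pi_s$ is not CM.

Thus $g$ is congruent to a CM form of level $N_1$, and by averaging we get
$\bar g\in\Cbar_{\kappa'}$. Proposition \ref{compare} now shows that
$f\in\Cbar_\kappa$.
\end{proof}

\begin{thm}\label{ordimplies}
Suppose that $d\ge3$ and that $G$ is not perfect. Then Conjecture \ref{ord}
implies that $n(k,1,\dots,1)=0$ for almost all $k$.
\end{thm}
\begin{proof}
Let $G'$ be the commutator subgroup of $G$. For $a\in(\Z/M)^\times$, let
$G_a$ be the corresponding coset of $G'$, and put
$\Sigma_a=G_a\tau_1\setminus\{\tau_1\}$. If $G_a\neq G'$, then every large
prime $p\equiv a$ has nontrivial Frobenius in $G$. Some conjugate of this
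Frobenius does not fix $\tau_1$, so $p$ moves $\tau_1$ to an element of
$\Sigma_a$.

We claim that there are $a$ and $b$ such that $G_a\ne G'$, and such that
$\Sigma_b\setminus\{\tau\}$ is nonempty for every $\tau\in\Sigma_a$. If $G$
is abelian, then it acts simply transitively and has order $d\ge3$, and we
take $a$ and $b$ with distinct nontrivial images in $G$. If $G$ is not
abelian, then every orbit of $G'$ has at least two elements, and it suffices
to find $b$ with $\#\Sigma_b\ge2$. When $G'$ is transitive, any $b$ will do.
Otherwise we choose $b$ so that the orbit $G_b\tau_1$ does not contain
$\tau_1$.

For each $\tau\in\Sigma_a$, choose $\tau'\in\Sigma_b\setminus\{\tau\}$, and a
class $C_\tau$ over $b$ whose primes move $\tau_1$ to $\tau'$. Fix $i\ge2$.
Only finitely many representations contribute to
$\cA_{\kappa(i;\tau,\tau')}$, so Conjecture \ref{ord} and Proposition
\ref{ordstep} give $n(\kappa(q+2-i;\tau))=0$ for almost all $q$ in $C_\tau$.
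By Proposition \ref{twostep}, we have $n(k,1,\dots,1)=0$ for almost all
$k\equiv i+a-b\pmod M$. Taking $i=2,\dots,M+1$ completes the proof.
\end{proof}

When a third embedding of weight one is available, a single prime can take
the place of the conjecture.

\begin{thm}\label{oneprime}
Suppose that $G=S_d$ with $d\ge4$, and put $\kappa_0=(2,2,2,2,1,\dots,1)$.
There is a constant $p_0=p_0(F,N)$ with the following property. If some prime
$p>p_0$, not totally split in $F$, is ordinary for all the non-CM cuspidal
representations contributing to $\cA_{\kappa_0}$, then $n(k,1,\dots,1)=0$ for
almost all odd $k$.
\end{thm}
\begin{proof}
The prime $p$ moves $\tau_1$ to $\tau_4$, so $n(p,2,2,1,\dots,1)=0$ by
Proposition \ref{ordstep}. Now apply Theorem \ref{main} with $i=p$.
\end{proof}

\end{document}
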